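\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sch}{\mathcal S}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Pu}{P_{\rm uns}}
\newcommand{\Ps}{P_{\rm sta}}
\newcommand{\jy}{\langle y\rangle}

\title{A Short Proof of Implosion for the 3D Compressible\\ Navier--Stokes--Korteweg Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu and Huang showed that the three-dimensional Navier--Stokes--Korteweg system with viscosity of order $\rho^\alpha$ and capillarity of order $\rho^{2\alpha-3}$ has, for small $\alpha>0$, smooth solutions away from vacuum that implode in finite time along a self-similar Euler profile. We give a short proof of their theorem in its full range of parameters. One coercivity inequality, with an explicit weight, is proved and used twice. It yields the spectral splitting of the linearized flow on the whole space, and it keeps small a norm that measures the perturbation relative to the profile. This norm controls the density from below and all the nonlinear terms. The proof needs no truncated system, no estimates along characteristics and no regularity theory for the unstable modes.
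\end{abstract}

\tableofcontents

\section{Introduction}

We consider the compressible Navier--Stokes--Korteweg system on $\R^3$,
\begin{equation}\label{NSK}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
(\rho u)_t+\diver(\rho u\otimes u)+\nabla P=\diver(2\mu(\rho)\mathbf Du)+\nabla(\lambda(\rho)\diver u)+\diver\mathbf K,
\end{cases}
\end{equation}
with $(\rho,u)\to(\rho_*,0)$ at infinity for a constant $\rho_*>0$. Here $P=\rho^\gamma/\gamma$, $\mathbf Du$ is the symmetric gradient, and $\diver\mathbf K=\rho\nabla(\kappa\Delta\rho+\frac12\kappa'|\nabla\rho|^2)$ is the capillary force of Korteweg and Dunn--Serrin \cite{DS}. The coefficients are
\begin{equation}\label{coef}
\mu=\nu\rho^\alpha,\qquad\lambda=2\nu(\alpha-1)\rho^\alpha,\qquad\kappa=\varepsilon^2\alpha^2\rho^{2\alpha-3},\qquad \nu\ge\varepsilon>0,\quad 0<\alpha<1.
\end{equation}

For $\alpha$ close enough to $1$, and under restrictions on $\gamma,\nu,\varepsilon$, large data away from vacuum give global strong solutions; see Gu--Huang--Meng--Zhou \cite{GHMZ} and Huang--Lei--Zhou \cite{HLZ}. For small $\alpha$ the density can become infinite. The mechanism was discovered by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS1,MRRS2}, who constructed smooth self-similar imploding Euler flows and showed that they can survive a constant viscosity. Further profiles are due to Buckmaster--Cao-Labora--G\'omez-Serrano \cite{BCG} and Shao--Wang--Wei--Zhang \cite{SWWZ}. Cao-Labora--G\'omez-Serrano--Shi--Staffilani \cite{CGSS} treated non-radial perturbations, and Chen--Liu--Zhu \cite{CLZ} treated viscosities proportional to $\rho^\alpha$.

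Gu and Huang \cite{GH} proved implosion for \eqref{NSK}--\eqref{coef}. Their proof, the only one we know, follows \cite{CGSS,CLZ}. It imports the spectral theory of a truncated linearized operator, couples the solution to an auxiliary truncated system, and closes seven bootstrap inequalities by energy estimates and integration along characteristics. Their later work on heat-conducting fluids \cite{GH2} has a similar structure. The purpose of this paper is to give a direct proof of the theorem of \cite{GH}. As there, the Euler profile is an input. Apart from it, we use only classical results.

\subsection{The Effective Velocity}

Put $s=\sqrt{\nu^2-\varepsilon^2}\in[0,\nu)$ and $d=\nu-s>0$. Following \cite{GHMZ,GH} (see also J\"ungel \cite{J}), set
\[
v=u+d\xi,\qquad \xi=\alpha\rho^{\alpha-2}\nabla\rho .
\]
For a vector field $U$ write
\[
(E_1U)_i=\partial_j(\rho^\alpha\partial_jU_i),\qquad (E_2U)_i=\partial_j(\rho^\alpha\partial_iU_j),\qquad E_3U=(\alpha-1)\nabla(\rho^\alpha\diver U).
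\]
The viscous force in \eqref{NSK} is $\nu(E_1+E_2+2E_3)u$ and the capillary force is $\varepsilon^2(E_1+E_3)\xi$. The mass equation gives $\rho(\partial_t+u\cdot\nabla)\xi=-(E_2+E_3)u$. Since $E_1\xi=E_2\xi$ and $d(2\nu-d)=\varepsilon^2$, for smooth $\rho>0$ the system \eqref{NSK} is equivalent to
\begin{equation}\label{eff}
\begin{cases}
\rho_t+\diver(\rho v)=d\Delta\rho^\alpha,\\
\rho v_t+\rho(v-d\xi)\cdot\nabla v+\nabla P=\big(\nu E_1+sE_2+(\nu+s)E_3\big)v .
\end{cases}
\end{equation}

Let $\delta=\frac{\gamma-1}2$, $p=\frac{1-\alpha}\delta$, $c=\rho^\delta/\delta$ and $w=(c,v)\in\R^4$. Then \eqref{eff} becomes
\begin{equation}\label{weq}
w_t+B(w,w)=c^{-p}\big(\D w+c^{-1}Q(\nabla w,\nabla w)\big),
\end{equation}
where $Q$ is a bilinear map with constant coefficients, whose form plays no role, and
\begin{align*}
B(w,w')&=A_l(w)\partial_lw':=\big(v\cdot\nabla c'+\delta c\diver v',\ v\cdot\nabla v'+\delta c\nabla c'\big),\\
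\D w&=\delta^{-p}\big(d\alpha\Delta c,\ \nu\Delta v+b\nabla\diver v\big),\qquad b=\alpha(\nu+s)-\nu .
\end{align*}
The matrices $A_l(w)$ are symmetric and linear in $w$. We have $|b|<\nu$ and $|\partial_iv_j\partial_jv_i|\le|\nabla v|^2$. One integration by parts therefore gives $c_0>0$ such that, for a weight $\psi>0$ and rapidly decaying $U$,
\begin{equation}\label{ell}
\int\psi\,U\cdot\D U\le-c_0\int\psi|\nabla U|^2+C\int|\nabla\psi||U||\nabla U|.
\end{equation}

\subsection{Self-similar Variables}

For $T>0$ and $\Lambda>1$ let
\begin{equation}\label{ssv}
\tau=-\frac{\log(T-t)}\Lambda,\qquad y=e^\tau x,\qquad w(t,x)=\Lambda^{-1}e^{(\Lambda-1)\tau}W(\tau,y),\qquad W=(S,V).
\end{equation}
The initial time is $\tau_0=-\Lambda^{-1}\log T$. Equation \eqref{weq} turns into
\begin{equation}\label{SS}
(\partial_\tau+\Lambda-1+y\cdot\nabla)W+B(W,W)=\mathcal F:=g\big(\D W+S^{-1}Q(\nabla W,\nabla W)\big),
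\end{equation}
where
\[
g=\Lambda^{p+1}e^{-f_1\tau}S^{-p},\qquad f_1=p(\Lambda-1)+\Lambda-2 .
\]
For $1<\gamma<1+2/\sqrt3$, the thresholds $\Lambda^*(\gamma)$ and $\alpha^*(\gamma)$ of \cite{CLZ,GH}, written in terms of $\delta$, are
\begin{equation}\label{thr}
\Lambda^*=1+\begin{cases}\dfrac{2\delta}{(1+\sqrt\delta)^2},&\gamma<\frac53,\\[3mm]\dfrac{(3-\sqrt3)\delta}{1+\sqrt3\,\delta},&\gamma\ge\frac53,\end{cases}
\qquad
\alpha^*=\begin{cases}\dfrac{(1-\sqrt\delta)^2}2,&\gamma<\frac53,\\[3mm]\dfrac{2-\sqrt3-(2\sqrt3-3)\delta}{3-\sqrt3},&\gamma\ge\frac53.\end{cases}
\end{equation}

We call $(\Lambda,\bar W)$ an \emph{admissible profile} if $1<\Lambda<\Lambda^*$ and $\bar W=(\bar S,\bar V)$ is a smooth, spherically symmetric solution of
\begin{equation}\label{prof}
(\Lambda-1+y\cdot\nabla)\bar W+B(\bar W,\bar W)=0
\end{equation}
with the following properties. Writing $r=|y|$ and $\bar V=\bar{\mathcal V}(r)y/r$, there is $\bar\eta>0$ such that
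\begin{gather}
\bar S\ge C^{-1}\jy^{1-\Lambda},\qquad|\nabla^j\bar W|\le C_j\jy^{1-\Lambda-j}\quad(j\ge0),\label{decay}\\
1+\min\{\partial_r\bar{\mathcal V},\ \bar{\mathcal V}/r\}-\delta|\partial_r\bar S|\ge\bar\eta.\label{rep}
\end{gather}
These are the positivity, decay and repulsivity hypotheses of \cite{GH}. The known existence results for such profiles are recalled in Lemma~\ref{profiles}.

\subsection{Perturbation Equations and the Main Theorem}

Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$. Let $\chi_\tau(y)=\chi(e^{-\tau}y)$, $c_*=\rho_*^\delta/\delta$ and $w_*=(c_*,0)$. We perturb around the cut-off profile plus the far-field state:
\[
W_b=(S_b,V_b)=\chi_\tau\bar W+\Lambda e^{-(\Lambda-1)\tau}w_*,\qquad h=W_b-\bar W,\qquad Z=W-W_b .
\]
Since $(\partial_\tau+y\cdot\nabla)\chi_\tau=0$, \eqref{prof} gives $(\partial_\tau+\Lambda-1+y\cdot\nabla)W_b=-\chi_\tau B(\bar W,\bar W)$. Hence
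\begin{equation}\label{Zeq}
\partial_\tau Z=\LL Z+G,\qquad G=\mathcal N+\mathcal E+\mathcal F,
\end{equation}
where
\begin{align*}
\LL Z&=-(\Lambda-1+y\cdot\nabla)Z-B(\bar W,Z)-B(Z,\bar W),\\
\mathcal N&=-B(h+Z,Z)-B(Z,h),\\
\mathcal E&=(\chi_\tau-1)B(\bar W,\bar W)-B(\bar W,h)-B(h,W_b).
\end{align*}

\begin{theorem}[Gu--Huang {\cite[Theorem 1.1]{GH}}]\label{main}
Let $1<\gamma<1+2/\sqrt3$ and let $(\Lambda,\bar W)$ be an admissible profile. Assume one of the following:
\begin{itemize}
\item[$(\mathrm P_1)$] $0<\alpha<\frac12$ and $f_1>0$;
\item[$(\mathrm P_2)$] $\gamma\notin\mathcal J$, $0<\alpha<\alpha^*(\gamma)$, and the profile is a term of sufficiently large index in the sequence of Lemma~\ref{profiles}\,(ii).
\end{itemize}
Let $0<\underline\rho_0<\rho_*$. For every sufficiently small $T>0$ there are data with $(\rho_0-\rho_*,v_0)\in C_c^\infty(\R^3)$ for which \eqref{eff} has a smooth solution on $[0,T)$ with $\inf_{[0,T)\times\R^3}\rho>\underline\rho_0$ and
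\begin{equation}\label{blow}
\lim_{t\to T^-}\rho(t,0)=+\infty,\qquad\lim_{t\to T^-}\sup_{|x|\le r}|v(t,x)|=+\infty\quad\text{for every }r>0.
\end{equation}
Moreover, uniformly in $y\in\R^3$,
\begin{equation}\label{limits}
\begin{aligned}
\lim_{t\to T^-}\Big[\frac\Lambda\delta(T-t)^{1-\frac1\Lambda}\Big]^{\frac1\delta}\rho\big(t,(T-t)^{\frac1\Lambda}y\big)&=\bar S(y)^{\frac1\delta},\\
\lim_{t\to T^-}\Lambda(T-t)^{1-\frac1\Lambda}\,v\big(t,(T-t)^{\frac1\Lambda}y\big)&=\bar V(y).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The large index in $(\mathrm P_2)$ is the choice made in \cite[Section 4]{GH}. The compact support, the freedom in $\underline\rho_0<\rho_*$ and the uniformity in $y$ go slightly beyond the statement there and cost nothing extra.
\end{remark}

\begin{corollary}\label{cor}
Under the same assumptions, \eqref{NSK}--\eqref{coef} has a smooth solution on $[0,T)$ with $(\rho_0-\rho_*,u_0)\in C_c^\infty$, $\inf\rho>\underline\rho_0$, and $\rho(t,0)\to+\infty$ as $t\to T^-$.
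\end{corollary}

\section{Notation and Outline of the Proof}

\subsection{Notation}

Repeated spatial indices are summed, $\jy=(1+|y|^2)^{1/2}$, and $\Sch$ is the Schwartz space. We write $\nabla^nZ$ for the tensor of all ordered derivatives of order $n$, with its Euclidean norm. For a number $R\ge1$ fixed in Proposition~\ref{coer}, define
\[
\phi=R+\jy,\qquad [Z]_j=\phi^{\Lambda-1+j}|\nabla^jZ|,\qquad dm_a=\phi^{-3-a}\,dy .
\]
Thus $[Z]_j$ is a function of $y$ that compares $\nabla^jZ$ with the corresponding derivative of the profile, and $[\bar W]_j\lesssim1$. The measure $m_a$ is finite when $a>0$. For $k\ge1$ we use the Hilbert norms
\[
\|Z\|_{0,a}^2=\int[Z]_0^2\,dm_a,\qquad\|Z\|_{k,a}^2=\int\big([Z]_0^2+[Z]_k^2\big)\,dm_a,
\]
with inner products $\langle\cdot,\cdot\rangle_{k,a}$. Intermediate derivatives are controlled by Lemma~\ref{basic}.

\subsection{Outline of the Proof}

The linear operator $\LL$ is dissipative up to a lower-order term in $\|\cdot\|_{k,a}$, for all large $k$ and for $a=0,1$ (Proposition~\ref{coer}). The two values of $a$ do different jobs.
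\begin{itemize}
\item With $a=1$ the inequality has a damping term. It shows that the linear flow decays in $\|\cdot\|_{k,1}$ outside a finite-dimensional subspace.
\item With $a=0$ there is no such term, and we only show that $\|Z\|_{k+4,0}$ stays small. By the Sobolev inequality this gives $[Z]_j\ll1$ for $j\le k+2$. The lower bound on the density and the pointwise decay of the derivatives follow at once, and $G$ is small in $\|\cdot\|_{k,1}$ by the Leibniz rule.
\end{itemize}
The decay of the lower norm pays for the error term in the estimate of the higher norm. The finitely many remaining directions are chosen by a topological argument.

Several of these ideas are borrowed. Treating viscosity as a decaying perturbation, extracting damping from repulsivity at high order, and selecting the data by Brouwer's theorem go back to \cite{MRRS2}. The cut-off profile and the angular part of \eqref{rep} are from \cite{CGSS}. Coercivity of the untruncated operator up to a compact term, with weights comparable to powers of $\jy$, is due to Chen--Cialdea--Shkoller--Vicol \cite{CCSV} and, without symmetry, to Chen \cite{Chen}; Proposition~\ref{coer} is a version of their estimate. Two weights, one for decay and one for relative size, are used for the Landau equation by Bedrossian--Chen--Gualdani--Ji--Vicol--Yang \cite{Landau}. What we add is the short derivation of the coercivity with the weight $R+\jy$, the reduction of the bootstrap to one norm and the unstable coordinate, and the treatment of all viscous and capillary terms by the single inequality \eqref{Fpt}.

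\section{Nonlinear Stability Analysis}

Throughout this section we assume $(\mathrm P_1)$. By \eqref{thr} we have $\Lambda-1<2\delta$, so
\begin{equation}\label{theta}
\theta:=2-p(\Lambda-1)>0 .
\end{equation}

\subsection{Choice of the Weight and Linear Coercivity}

\begin{proposition}\label{coer}
There are $R\ge1$ and $k_0\ge2$ such that, for $k\ge k_0$, $a\in\{0,1\}$ and $Z\in\Sch$,
\begin{equation}\label{gard}
2\langle\LL Z,Z\rangle_{k,a}\le-a\|Z\|_{k,a}^2-\|Z\|_{k,a+1}^2+C_k\|Z\|_{0,a+1}^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1. Choice of $R$.} Write $A_l=A_l(\bar W)$. The matrix $\nabla\bar V$ is symmetric, with eigenvalues $\partial_r\bar{\mathcal V}$ and $\bar{\mathcal V}/r$. Let $q=\lambda_{\min}(\nabla\bar V)-\delta|\nabla\bar S|$, so that $1+q\ge\bar\eta$ by \eqref{rep}. By \eqref{decay} there is $C_0$, depending only on the profile, such that $\jy|q|\le C_0$ and $|A_le_l|\le C_0$ for all $e\in\R^3$ with $|e|\le1$. Put
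\[
\omega=1-\frac{y\cdot\nabla\phi}\phi=\frac{R+\jy^{-1}}\phi .
\]
We fix $R\ge1$ so large that
\begin{equation}\label{R}
\phi(\omega+q)-C_0\ \ge\ R(1+q)+\jy q-C_0\ \ge\ R\bar\eta-2C_0\ \ge\ 1 .
\end{equation}
From now on constants may depend on $R$. In this proof $C$ is independent of the order of differentiation.

\textbf{2. Transport terms.} Let $n\in\{0,k\}$, $U=\nabla^nZ$, and $\psi=\phi^{\ell}$ with $\ell=2(\Lambda-1+n)-3-a$. Then $\psi|U|^2dy=[Z]_n^2\,dm_a$. By the Leibniz rule,
\[
\nabla^n\LL Z=-\big(\Lambda-1+n+y\cdot\nabla+A_l\partial_l\big)U-B(U,\bar W)-\mathcal C-\mathcal R .
\]
Here $\mathcal C$ consists of the $n$ terms of $\nabla^n(A_l\partial_lZ)$ in which exactly one derivative falls on $A_l$. The remainder $\mathcal R$ is a sum of products $\nabla^i\bar W\,\nabla^jZ$ with $i+j=n+1$ and $j<n$, so
\[
\phi^{\Lambda-1+n}|\mathcal R|\le C_n\phi^{-1}\sum_{j<n}[Z]_j .
\]
Integration by parts and the symmetry of $A_l$ give
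\begin{align*}
-2\int\psi\,U\cdot(\Lambda-1+n+y\cdot\nabla)U&=\int\psi|U|^2(-a-\ell\omega),\\
-2\int\psi\,U\cdot A_l\partial_lU&=\int\psi\,U\cdot\Big(\partial_lA_l+\ell\,\frac{A_l\partial_l\phi}\phi\Big)U .
\end{align*}
Note that $|\ell-2n|\le C$, $|\nabla\phi|\le1$ and $\omega+|\nabla\bar W|\le C/\phi$. The sum of these two expressions and $-2\int\psi\,U\cdot B(U,\bar W)$ is therefore at most
\begin{equation}\label{tr}
\int\psi|U|^2\Big(-a-2n\omega+\frac{2nC_0+C}\phi\Big).
\end{equation}

\textbf{3. The commutator.} Let $n=k$, and let $Y=(Y^0,Y^1,Y^2,Y^3)$ run through the ordered derivatives of $Z$ of order $n-1$. Then $U\cdot\mathcal C=n\sum_Y\partial_iY\cdot(\partial_iA_l)\partial_lY$, and
\[
\partial_iY\cdot(\partial_iA_l)\partial_lY=\partial_i\bar V_l\,\partial_iY\cdot\partial_lY+\delta\,\partial_i\bar S\,\big(\partial_iY^0\partial_lY^l+\partial_lY^0\partial_iY^l\big).
\]
We use the identity
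\[
\partial_iY^0\partial_lY^l=\partial_lY^0\partial_iY^l+\partial_l(Y^l\partial_iY^0)-\partial_i(Y^l\partial_lY^0).
\]
The last two terms are integrated by parts, with $|\nabla(\psi\nabla\bar S)|\le C_n\psi\phi^{-2}$. For the rest, $2|\partial_i\bar S\,\partial_lY^0\partial_iY^l|\le|\nabla\bar S||\nabla Y|^2$. Thus
\begin{equation}\label{comm}
-2\int\psi\,U\cdot\mathcal C\le-2n\int\psi\,q|U|^2+C_n\int[Z]_n[Z]_{n-1}\,dm_{a+1}.
\end{equation}

\textbf{4. Conclusion.} Combining \eqref{R}--\eqref{comm} and the bound on $\mathcal R$, for $n\in\{0,k\}$ we obtain
\[
2\int\psi\,U\cdot\nabla^n\LL Z\le-a\int[Z]_n^2\,dm_a-(2n-C)\int[Z]_n^2\,dm_{a+1}+C_n\sum_{j<n}\int[Z]_n[Z]_j\,dm_{a+1}.
\]
Choose $k_0\ge2$ with $2k_0-C\ge2$ and add the cases $n=0$ and $n=k$. By Lemma~\ref{basic}\,(i), the last sum contributes at most $\int[Z]_k^2\,dm_{a+1}+C_k\|Z\|_{0,a+1}^2$. This proves \eqref{gard}.
\end{proof}

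\subsection{Choice of the Parameters and the Initial Data}

Fix $k=k_0$, $K=k+4$ and $\beta=\min\{f_1,\Lambda-1,\frac14\}$. Let $X$ be the completion of $C_c^\infty(\R^3;\R^4)$ in the norm $\|\cdot\|_X=\|\cdot\|_{k,1}$. Lemma~\ref{split} deduces from \eqref{gard} the existence of
\begin{itemize}
\item a rate $\varpi\in(0,\beta)$;
\item a projection $\Pu$ of $X$ onto a finite-dimensional space $X_{\rm u}$ with a Euclidean norm $|\cdot|$;
\item a linear map $\Phi:X_{\rm u}\to C_c^\infty$ with $\Pu\Phi z=z$.
\end{itemize}
Only two parameters remain. We first take $\sigma>0$ small, and then $\tau_0>0$ large in terms of $\sigma$. In particular, we require
\begin{equation}\label{par}
e^{-\beta\tau}\le\sigma e^{-\varpi\tau}\qquad(\tau\ge\tau_0).
\end{equation}
Constants below never depend on $\sigma$, on $\tau_0$, on the time interval or on the solution.

For $z$ in the closed unit ball $\mathcal B$ of $X_{\rm u}$ we take
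\begin{equation}\label{data}
Z(\tau_0)=e^{-\varpi\tau_0}\Phi z,\qquad\text{and set}\qquad\zeta(\tau)=e^{\varpi\tau}\Pu Z(\tau).
\end{equation}
Then $\zeta(\tau_0)=z$ and $\|Z(\tau_0)\|_X+\|Z(\tau_0)\|_{K,0}\lesssim e^{-\varpi\tau_0}$. The physical data satisfy $w_0-w_*\in C_c^\infty$, and $\inf c_0>0$ by \eqref{low} below. Lemma~\ref{local} gives a solution, for which $Z$ is a $C^1$ function of $\tau$ with values in $\Sch$. This justifies all the integrations by parts.

\subsection{The Bootstrap Argument}

\begin{proposition}\label{boot}
Suppose that the solution with data \eqref{data} exists on $[\tau_0,\tau_1]$, where $\tau_1\ge\tau_0$, and satisfies there
\begin{equation}\label{hyp}
\|Z\|_{K,0}\le\sigma,\qquad|\zeta|\le1 .
\end{equation}
Then, on $[\tau_0,\tau_1]$,
\begin{gather}
\|Z\|_X\lesssim e^{-\varpi\tau},\label{b1}\\
\tfrac d{d\tau}|\zeta|^2>0\quad\text{whenever }|\zeta|=1,\label{b2}\\
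\|Z\|_{K,0}\le\sigma/2.\label{b3}
\end{gather}
\end{proposition}

The proof occupies the rest of this subsection and the next two. We begin with pointwise bounds.

For $\tau\ge0$ we have $|\nabla^j\chi_\tau|\lesssim\phi^{-j}$, and $\phi^{1-\Lambda}\lesssim e^{-(\Lambda-1)\tau}$ on the support of $1-\chi_\tau$. Together with \eqref{decay}, this gives, for all $j\ge0$,
\begin{equation}\label{bg}
|\nabla^jh|\lesssim e^{-\beta\tau}\phi^{-j},\qquad[W_b]_{j+1}\lesssim1,\qquad[\mathcal E]_j\lesssim e^{-\beta\tau}\phi^{-1},\qquad S_b\gtrsim\phi^{1-\Lambda}.
\end{equation}
By \eqref{hyp} and Lemma~\ref{basic}\,(ii),
\begin{equation}\label{pt}
[Z]_j\lesssim\sigma\qquad(j\le K-2).
\end{equation}
In particular $|S-S_b|\lesssim\sigma S_b$. For small $\sigma$ this is the lower bound on the density:
\begin{equation}\label{low}
S\gtrsim\phi^{1-\Lambda},\qquad S\ge(1-C\sigma)\Lambda e^{-(\Lambda-1)\tau}c_* .
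\end{equation}
Using \eqref{theta} and $|\nabla S|/S\lesssim\phi^{-1}$, we also get
\begin{equation}\label{gb}
0<g\phi^{-2}\lesssim e^{-\beta\tau}\phi^{-\theta},\qquad|\nabla g|\lesssim g/\phi .
\end{equation}

\begin{lemma}
Under \eqref{hyp}, for $0\le n\le K$,
\begin{align}
\phi^{\Lambda-1+n}\big|\nabla^n\mathcal N+A_l(h+Z)\partial_l\nabla^nZ\big|&\lesssim\sigma\phi^{-1}\sum_{j\le n}[Z]_j,\label{Npt}\\
\phi^{\Lambda-1+n}\big|\nabla^n\mathcal F-g\,\D\nabla^nZ\big|&\lesssim g\phi^{-2}\Big(1+\sum_{j\le n+1}[Z]_j\Big).\label{Fpt}
\end{align}
\end{lemma}

\begin{proof}
The expression inside the absolute value in \eqref{Npt} is a sum of products $\nabla^ih\,\nabla^jZ$ and $\nabla^iZ\,\nabla^jZ$ with $i+j=n+1$ and $j\le n$. In the second kind we may assume $i\le j$, so that $i\le K-2$. By \eqref{par}, \eqref{bg} and \eqref{pt}, the first factor is always $O(\sigma\phi^{-i})$. This proves \eqref{Npt}.

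The expression in \eqref{Fpt} is the sum of $g\,\D\nabla^nW_b$ and of constant multiples of products
\[
g\,S^{1-N}\,\nabla^{j_1}W\cdots\nabla^{j_N}W,\qquad N\ge2,\quad 1\le j_i\le n+1,\quad j_1+\dots+j_N=n+2 .
\]
The term with $W_b$ is bounded by \eqref{bg}. Since $S^{-1}\lesssim\phi^{\Lambda-1}$, each product, multiplied by $\phi^{\Lambda-1+n}$, is $O(g\phi^{-2}\prod_i[W]_{j_i})$. By \eqref{bg}, $[W]_j\lesssim1+[Z]_j$ for $j\ge1$. At most one $j_i$ exceeds $K-2$, because $2(K-1)>K+2$. The other factors are bounded by \eqref{pt}.
\end{proof}

\subsection{Lower-Order Estimates}

We prove \eqref{b1} and \eqref{b2}. Let $n\le k$, so that $[Z]_j\lesssim\sigma$ for all $j\le n+2$. Then \eqref{Fpt} and \eqref{gb} give $[\mathcal F]_n\lesssim e^{-\beta\tau}$. Moreover,
\[
\phi^{\Lambda-1+n}|A_l(h+Z)\partial_l\nabla^nZ|\lesssim|h+Z|\,[Z]_{n+1}\lesssim\sigma\big(e^{-\beta\tau}+[Z]_0\big).
\]
With \eqref{Npt} and \eqref{bg} this yields $[G]_n\lesssim\sigma\sum_{j\le n}[Z]_j+e^{-\beta\tau}$. The measure $m_1$ is finite, so Lemma~\ref{basic}\,(i) and \eqref{par} give
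\begin{equation}\label{G}
\|G\|_X\lesssim\sigma\big(\|Z\|_X+e^{-\varpi\tau}\big).
\end{equation}

Let $H=\sup_{[\tau_0,\tau_1]}e^{\varpi\tau}\|Z\|_X$ and $\Ps=I-\Pu$. Duhamel's formula and \eqref{sta} show that
\[
e^{\varpi\tau}\|\Ps Z(\tau)\|_X\lesssim1+\sigma(H+1)\int_{\tau_0}^\tau e^{-(\varpi'-\varpi)(\tau-\tau')}\,d\tau'\lesssim1+\sigma H .
\]
Since $|\zeta|\le1$, it follows that $H\lesssim1+\sigma H$. Hence $H\lesssim1$ for small $\sigma$, which is \eqref{b1}.

Now \eqref{G} reads $\|G\|_X\lesssim\sigma e^{-\varpi\tau}$. Applying $\Pu$ to Duhamel's formula and differentiating, we get
\[
\zeta'=(M+\varpi)\zeta+e^{\varpi\tau}\Pu G=(M+\varpi)\zeta+O(\sigma),
\]
with $M$ as in Lemma~\ref{split}. By \eqref{uns}, $\frac12\frac d{d\tau}|\zeta|^2\ge c_1-C\sigma>0$ when $|\zeta|=1$. This is \eqref{b2}.

\subsection{Higher-Order Estimates}

We prove \eqref{b3}. Let $n\in\{0,K\}$, $U=\nabla^nZ$ and $\psi=\phi^{2(\Lambda-1+n)-3}$. By \eqref{bg} and \eqref{pt},
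\[
|\partial_l(\psi A_l(h+Z))|\lesssim\sigma\psi/\phi .
\]
We integrate the transport term in \eqref{Npt} by parts and use Lemma~\ref{basic}\,(i). This gives
\[
|\langle\mathcal N,Z\rangle_{K,0}|\lesssim\sigma\|Z\|_{K,1}^2 .
\]
By \eqref{bg}, $|\langle\mathcal E,Z\rangle_{K,0}|\lesssim e^{-\beta\tau}$.

For $\mathcal F$ we apply \eqref{ell} with the weight $\psi g$, which satisfies $|\nabla(\psi g)|\lesssim\psi g/\phi$. Together with \eqref{Fpt}, this yields
\[
\int\psi\,U\cdot\nabla^n\mathcal F\le\int g\phi^{-2}\Big(-c_0[Z]_{n+1}^2+C[Z]_n\Big(1+\sum_{j\le n+1}[Z]_j\Big)\Big)dm_0 .
\]
Every term carries the same factor $g\phi^{-2}$. So Young's inequality removes $[Z]_{n+1}$ pointwise, and no lower bound on $g$ is needed. By \eqref{gb}, the finiteness of $m_\theta$, and Lemma~\ref{basic}\,(i),
\[
\langle\mathcal F,Z\rangle_{K,0}\le Ce^{-\beta\tau}\int\Big(1+\sum_{j\le K}[Z]_j^2\Big)dm_\theta\le Ce^{-\beta\tau}.
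\]

We add these bounds to \eqref{gard}, taken at order $K$ with $a=0$. Since $\|Z\|_{0,1}\le\|Z\|_X$, \eqref{b1} gives, for small $\sigma$,
\[
\frac d{d\tau}\|Z\|_{K,0}^2\le-(1-C\sigma)\|Z\|_{K,1}^2+C\|Z\|_{0,1}^2+Ce^{-\beta\tau}\le Ce^{-\varpi\tau}.
\]
Hence $\|Z\|_{K,0}^2\le Ce^{-\varpi\tau_0}$, which is at most $\sigma^2/4$ when $\tau_0$ is large. This completes the proof of Proposition~\ref{boot}.\qed

\subsection{Control of the Unstable Component and Global Existence}

\begin{proposition}\label{global}
There is $z\in\mathcal B$ for which the solution with data \eqref{data} exists and satisfies \eqref{hyp} for all $\tau\ge\tau_0$.
\end{proposition}

\begin{proof}
Let $\tau_e(z)$ be the supremum of the times $\tau_1\ge\tau_0$ such that the solution exists on $[\tau_0,\tau_1]$ and $|\zeta|\le1$ there. Initially $\|Z\|_{K,0}\le\sigma/2$. By \eqref{b3} and continuity, this bound persists up to $\tau_e(z)$. It therefore suffices to find $z$ with $\tau_e(z)=\infty$.

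Suppose that $\tau_e(z)<\infty$ for all $z\in\mathcal B$. By \eqref{bg}, \eqref{pt} and \eqref{low}, the quantity $\|w\|_{W^{1,\infty}}+\|1/c\|_{L^\infty}$ is bounded up to the corresponding physical time. By Lemma~\ref{local} the solution continues beyond $\tau_e(z)$. Consequently $|\zeta(\tau_e)|=1$, which is already a contradiction if $X_{\rm u}=\{0\}$.

By \eqref{b2}, we have $|\zeta|>1$ immediately after $\tau_e$, and $|\zeta|<1$ on $[\tau_0,\tau_e)$. These strict inequalities and the continuous dependence in Lemma~\ref{local} show that $\tau_e$ is continuous on $\mathcal B$. Also, $\tau_e(z)=\tau_0$ when $|z|=1$. Thus $z\mapsto\zeta(\tau_e(z))$ is a continuous retraction of $\mathcal B$ onto its boundary, contrary to Brouwer's theorem.
\end{proof}

\begin{remark}
Let $Z_{\rm s}\in C_c^\infty$ satisfy $\Pu Z_{\rm s}=0$ and $\|Z_{\rm s}\|_{K,0}\le1$. The proof is unchanged if $\Phi z$ is replaced by $\Phi z+Z_{\rm s}$ in \eqref{data}. Each such $Z_{\rm s}$, radial or not, therefore gives an imploding solution after a finite-dimensional correction.
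\end{remark}

\section{Proof of the Implosion}

\subsection{Proof of Theorem \ref{main}}

We first reduce $(\mathrm P_2)$ to $(\mathrm P_1)$. By the definition of $f_1$ and by \eqref{thr},
\[
f_1=\frac{\Lambda-1}\delta\Big(1+\delta-\frac\delta{\Lambda-1}-\alpha\Big),\qquad 1+\delta-\frac\delta{\Lambda^*-1}=\alpha^*<\frac12 .
\]
Hence, if $\alpha<\alpha^*$ and $\Lambda_n\to\Lambda^*$, condition $(\mathrm P_1)$ holds for all large $n$.

Assume $(\mathrm P_1)$. Take $\sigma$ as in Section 3, and so small that $(1-C\sigma)^{1/\delta}\rho_*>\underline\rho_0$, with $C$ from \eqref{low}. Proposition~\ref{global} applies for every sufficiently large $\tau_0$, that is, for every sufficiently small $T=e^{-\Lambda\tau_0}$. Through \eqref{ssv} it gives a smooth solution of \eqref{eff} on $[0,T)$ with $(\rho_0-\rho_*,v_0)\in C_c^\infty$. By \eqref{low}, $c\ge(1-C\sigma)c_*$, so $\inf\rho>\underline\rho_0$.

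By \eqref{pt}, \eqref{b1} and Lemma~\ref{basic}\,(ii), we have $[Z]_0\lesssim\min\{1,\phi^{1/2}e^{-\varpi\tau}\}$. With $\vartheta=\min\{1,2(\Lambda-1)\}$, it follows that
\[
|W-\bar W|\le|h|+|Z|\lesssim e^{-\beta\tau}+\phi^{1-\Lambda}\big(\phi^{1/2}e^{-\varpi\tau}\big)^\vartheta\lesssim e^{-\vartheta\varpi\tau}.
\]
In the original variables this gives \eqref{limits}.

Since $\bar S(0)>0$ and $\Lambda>1$, the first limit in \eqref{limits} implies $\rho(t,0)\to+\infty$. If $\bar V$ vanished identically, \eqref{prof} at $y=0$ would give $(\Lambda-1)\bar S(0)=0$. So $\bar V(y_0)\ne0$ for some $y_0$. Then $|v|\to+\infty$ along the points $x=(T-t)^{1/\Lambda}y_0$, which tend to the origin. This proves \eqref{blow}.\qed

\subsection{Proof of Corollary \ref{cor}}

Set $u=v-d\alpha\rho^{\alpha-2}\nabla\rho$. Since $\rho$ is smooth and positive on $[0,T)\times\R^3$, the equivalence of \eqref{NSK} and \eqref{eff} gives the result.\qed

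\section{Appendix}

\subsection{Basic Inequalities}

\begin{lemma}\label{basic}
Let $n\ge2$, $a\ge0$ and $Z\in\Sch$.
\begin{itemize}
\item[(i)] For $j<n$ and $\epsilon>0$, $\ \int[Z]_j^2\,dm_a\le\epsilon\int[Z]_n^2\,dm_a+C_\epsilon\|Z\|_{0,a}^2$.
\item[(ii)] For $j\le n-2$, $\ [Z]_j\le C\phi^{a/2}\|Z\|_{n,a}$.
\item[(iii)] Bounded subsets of $X$ are relatively compact for $\|\cdot\|_{0,2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r=1,2,4,\dots$ put $Z_r(x)=r^{\Lambda-1}Z(rx)$ on $\Omega=\{1<|x|<2\}$. Uniformly in $r$,
\[
[Z]_j(rx)\sim|\nabla^jZ_r(x)|,\qquad\int_{r\Omega}[Z]_j^2\,dm_a\sim r^{-a}\|\nabla^jZ_r\|_{L^2(\Omega)}^2 .
\]
Apply the usual interpolation inequality on $\Omega$ and on the unit ball, and sum over $r$. This gives (i). The embedding $H^2\subset L^\infty$ on the same domains gives (ii). Part (iii) follows from Rellich's theorem and the tail bound $\int_{|y|>r}[Z]_0^2\,dm_2\le r^{-1}\|Z\|_X^2$.
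\end{proof}

\subsection{Self-similar Euler Profiles}

The following result supplies the profiles to which Theorem~\ref{main} applies. It is not used in Section 3.

\begin{lemma}\label{profiles}
Let $1<\gamma<1+2/\sqrt3$.
\begin{itemize}
\item[(i)] There is at least one admissible profile.
\item[(ii)] If $\gamma$ lies outside an at most countable set $\mathcal J$, which contains neither $\frac75$ nor $\frac53$, there is a sequence of admissible profiles with $\Lambda_n\to\Lambda^*(\gamma)$.
\end{itemize}
\end{lemma}

Part (i) and the case $\gamma=\frac75$ of (ii) are due to \cite{BCG}, the generic case of (ii) to \cite{MRRS1}, and the case $\gamma=\frac53$ to \cite[Theorem 1.1]{SWWZ}. For the profiles of \cite{BCG,MRRS1}, properties \eqref{decay} and \eqref{rep} are collected in \cite[Section 1.3]{CGSS}, and the angular inequality is proved in the appendix of that paper.

\subsection{Spectral Analysis of the Linearized Flow}

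In the variable $x=e^{-\tau}y$, the equation $\partial_\tau Z=\LL Z$ is a linear symmetric hyperbolic system. Its coefficients are bounded, with all their derivatives, on bounded time intervals. It therefore has a unique global smooth solution for data in $C_c^\infty$, and this solution has compact support at each time \cite[Chapter 16]{Taylor}. By \eqref{gard} with $a=1$, the solution $e^{\tau\LL}Z$ satisfies
\begin{equation}\label{LY}
\|e^{\tau\LL}Z\|_X^2\le e^{-\tau}\|Z\|_X^2+C\int_0^\tau\|e^{\tau'\LL}Z\|_{0,2}^2\,d\tau' .
\end{equation}
By Gr\"onwall's inequality and density, $e^{\tau\LL}$ extends to a strongly continuous semigroup on $X$, and \eqref{LY} holds for all $Z\in X$. The identity $e^{\tau\LL}Z-Z=\int_0^\tau e^{\tau'\LL}\LL Z\,d\tau'$ extends from $C_c^\infty$ to $\Sch$. Hence Duhamel's formula holds for solutions of \eqref{Zeq} in $C^1([\tau_0,\tau_1];\Sch)$.

The passage from \eqref{LY} to a spectral splitting is a standard quasi-compactness argument (compare Hennion \cite{Hen}). We include it.

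\begin{lemma}\label{split}
There are $0<\varpi<\beta$, $\varpi'>\varpi$, and a bounded projection $\Pu$ of $X$ onto a finite-dimensional space $X_{\rm u}$ that commutes with $e^{\tau\LL}$, such that
\begin{equation}\label{sta}
\|e^{\tau\LL}(I-\Pu)\|_{X\to X}\le Ce^{-\varpi'\tau}\qquad(\tau\ge0).
\end{equation}
On $X_{\rm u}$ we have $e^{\tau\LL}=e^{\tau M}$ for a linear map $M$. For a suitable inner product on $X_{\rm u}$ and some $c_1>0$,
\begin{equation}\label{uns}
\big((M+\varpi)z,z\big)\ge c_1|z|^2 .
\end{equation}
Finally, there is a linear map $\Phi:X_{\rm u}\to C_c^\infty$ with $\Pu\Phi z=z$.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the orthogonal projection onto the first $n$ vectors of an orthonormal basis of $X$. If $\|Z_n\|_X\le1$ and $\Pi_nZ_n=0$, then $Z_n\rightharpoonup0$. By Lemma~\ref{basic}\,(iii), $\|e^{\tau\LL}Z_n\|_{0,2}\to0$ for each $\tau$. Dominated convergence in \eqref{LY} now gives
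\[
\limsup_{n\to\infty}\|e^\LL(I-\Pi_n)\|\le e^{-1/2}.
\]
So $e^\LL$ is the sum of an operator of finite rank and an operator of norm less than $e^{-1/4}$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, its spectrum outside the closed disc of radius $e^{-1/4}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $\varpi\in(0,\beta)$ so that the circle of radius $e^{-\varpi}$ misses the spectrum. Let $\Pu$ be the Riesz projection for the finitely many eigenvalues outside this circle. It has finite rank, it is real because $e^\LL$ is real, and it commutes with the semigroup. On its kernel $e^\LL$ has spectral radius less than $e^{-\varpi}$, which gives \eqref{sta}.

On its range the semigroup is a matrix exponential $e^{\tau M}$, and the eigenvalues of $M+\varpi$ have positive real part. The Euclidean norm
\[
|z|^2=\int_0^\infty\|e^{-\tau(M+\varpi)}z\|_X^2\,d\tau
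\]
satisfies $2((M+\varpi)z,z)=\|z\|_X^2$, which gives \eqref{uns}.

Lastly, $\Pu C_c^\infty$ is a dense subspace of the finite-dimensional space $X_{\rm u}$, so it equals $X_{\rm u}$. Choosing preimages of a basis defines $\Phi$.
\end{proof}

\subsection{Local Solutions}

\begin{lemma}\label{local}
Let $w_0\in w_*+\Sch$ with $\inf c_0>0$. Then \eqref{weq} has a unique maximal solution $w\in w_*+C^1([0,t^*);\Sch)$ with $c>0$, and it is smooth. If $t^*<\infty$, then $\|w\|_{W^{1,\infty}}+\|1/c\|_{L^\infty}$ is unbounded on $[0,t^*)$. If $t_1<t^*$ and $w_0^n-w_0\to0$ in $\Sch$, then the solutions $w^n$ exist on $[0,t_1]$ for large $n$, and $w^n-w\to0$ in $C([0,t_1];\Sch)$.
\end{lemma}

\begin{proof}
The symbol of $-\D$ is symmetric and positive definite, so \eqref{weq} is a symmetric, strongly parabolic quasilinear system. We use the classical local theorem for such systems (Vol'pert--Khudyaev \cite{VK}, Kawashima \cite[Chapter II]{Kaw}). It states that if $N\ge4$, $w_0-w_*\in H^N$ and $\inf c_0>0$, there is a unique solution with $w-w_*\in C([0,t_0];H^N)\cap L^2(0,t_0;H^{N+1})$ and $\inf c>0$. The time $t_0$ depends only on $N$, $\|w_0-w_*\|_{H^N}$ and $\inf c_0$.

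Write the principal part in divergence form. Moser's commutator and composition inequalities \cite[Chapter 13]{Taylor}, together with \eqref{ell}, give
\[
\frac d{dt}\|w-w_*\|_{H^N}^2+c'\|w-w_*\|_{H^{N+1}}^2\le C\|w-w_*\|_{H^N}\|w-w_*\|_{H^{N+1}},
\]
where $c'>0$ and $C$ depend only on $N$ and on a bound for $\|w\|_{W^{1,\infty}}+\|1/c\|_{L^\infty}$. So every $H^N$ norm is controlled as long as this quantity is bounded. This proves the continuation criterion, and shows that the lifespan does not depend on $N$.

The difference $\varphi=w'-w$ of two such smooth solutions solves a linear system
\[
\varphi_t=c^{-p}\D\varphi+b_l\partial_l\varphi+b_0\varphi,
\]
whose coefficients are bounded with all their spatial derivatives. Let $\psi=\langle x\rangle^j\langle\epsilon x\rangle^{-j}$. Then $\psi\varphi$ solves a system of the same form, with bounds uniform in $\epsilon\in(0,1]$. The $H^N$ energy estimate and the limit $\epsilon\to0$ give
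\begin{equation}\label{diff}
\|\langle x\rangle^j\varphi(t)\|_{H^N}\le C_{j,N}\|\langle x\rangle^j\varphi(0)\|_{H^N}\qquad(0\le t\le t_1).
\end{equation}
With $w'=w_*$, this shows that $w-w_*$ is bounded in $\Sch$ on $[0,t_1]$. Continuity in $\Sch$ follows by interpolation, and regularity in time follows from the equation.

Now take $w'=w^n$. As long as $\|w^n-w\|_{W^{1,\infty}}\le\frac12\inf_{[0,t_1]\times\R^3}c$, all $H^N$ norms of $w^n-w_*$ are bounded uniformly in $n$, and so are the constants in \eqref{diff}. For large $n$, \eqref{diff} strictly improves this condition. By continuity and the continuation criterion, it holds on all of $[0,t_1]$, and \eqref{diff} gives the convergence.
\end{proof}

\end{document}
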